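\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{defin}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathscr E}
\newcommand{\D}{\mathscr D}
\newcommand{\V}{\mathscr V}
\newcommand{\M}{\mathscr M}
\newcommand{\Cm}{\mathscr C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ur}{u_{\mathrm{rad}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\init}{{\mathrm{init}}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Constrained hydrodynamic flocking for all repulsion exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goudon and Mellet derived the lake equation from a Vlasov model with strong interactions, for quadratic attraction and repulsion $-|x|^p/p$ with $-N<p\le 2-N$. They assume that a strong limit flow exists and that the equilibrium potential satisfies a pointwise inequality. We prove convergence to strong limit flows for all the kernels $|x|^q/q-|x|^p/p$ with $-N<p<2\le q\le4$, with no assumption on the equilibrium. This includes flocks concentrated on a sphere, which obey the incompressible Euler equations on that sphere. We also cover radial perturbations when $p<3-N$, and anisotropic quadratic attraction when $p\le4-N$. For unperturbed quadratic attraction in these ranges, we construct the limit flow and obtain a rate of convergence. Finally, we show that the assumption on the equilibrium cannot be dropped for every kernel: for $N\ge3$ and $0<p<2$, an arbitrarily small smooth perturbation of a power law can destroy the limit, even for well-prepared data.
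\end{abstract}

{\small\noindent{\bf Math.~Subject Classification.} 35Q35, 35Q31, 35Q83, 35Q92.}

\section{Introduction}

{\bf The mesoscopic model.}
We consider a population whose phase space density $f_\eps(t,x,v)\ge0$, with $x,v\in\R^N$, solves
\begin{equation}\label{VP}
\pa_tf_\eps+v\cdot\na_xf_\eps-\eps^{-1}\na_x(W*\rho_\eps)\cdot\na_vf_\eps=\lambda\na_v\cdot\big((v-u_{ext})f_\eps\big).
\end{equation}
Its density and flux are $\rho_\eps=\int f_\eps\ud v$ and $j_\eps=\int vf_\eps\ud v$, and $u_{ext}$ is a given background flow. The kernel $W$ repels nearby individuals and attracts distant ones. The basic examples are
\begin{equation}\label{power}
W(x)=\frac{|x|^q}{q}+E_p(x),\qquad E_p(x)=-\frac{|x|^p}{p},\qquad -N<p<2\le q\le4,
\end{equation}
where $E_0=-\ln|x|$.

\medskip\noindent{\bf Hydrodynamic regime.}
Goudon and Mellet \cite{GM} showed that, as $\eps\to0$, the density converges to a moving translate of the minimizer $\rho_0$ of the interaction energy. Their main result \cite[Theorem~2.3]{GM} identifies the flow inside the flock as a solution of the lake equation. It uses Brenier's modulated energy \cite{Br}, as developed for external confinement by Barr\'e, Chiron, Goudon and Masmoudi \cite{BCGM} and by Rosenzweig and Serfaty \cite{RS}.

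That theorem requires $p\le2-N$, an attraction that is quadratic up to a perturbation, and the existence of a strong limit flow. It also requires a pointwise inequality for $W*\rho_0$, called (H2d) in \cite{GM} and checked there only for unperturbed kernels. The authors ask about non-quadratic attraction and about larger $p$, especially when $\rho_0$ is singular. The results of \cite{RS} for Riesz kernels have the same restriction on $p$ (that paper also treats a class of regular kernels). Commutator estimates are available for $p>2-N$ \cite{NRS,HRS}. As noted in \cite{HRS}, the missing ingredient is the regularity theory at the edge of the support.

\medskip\noindent{\bf Minimizers of the interaction energy.}
For \eqref{power} with $q=2$, the minimizer has a bounded density if $p\le2-N$. The density blows up at the edge if $2-N<p<4-N$, and $\rho_0$ is uniform on a sphere if $p\ge4-N$. For $q>2$ it is explicit only in part of the range. We refer to Frank and Matzke \cite{FM} for these facts and their history.

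We use the fact that the limit velocity is prescribed only on the support of $\rho_0$, so that its extension can be adapted to the potential. For radial kernels we take the extension tangent to spheres, which requires no information on $\rho_0$. When $3-N\le p<4-N$, this extension is too rough. There we show that wherever the difficulty occurs, the existence of the flow forces $\rho_0$ to behave like a power of the distance to the edge.

\medskip\noindent{\bf The asymptotic model: informal statements.}
\begin{itemize}
\item[a)] The hydrodynamic limit holds for all the kernels \eqref{power}, and for large classes of perturbed or anisotropic kernels, as long as the limit flow is regular (Theorem~\ref{th1}). The initial center of mass and mean velocity need only converge, whereas \cite{GM} requires the rate $o(\sqrt\eps)$.
\item[b)] For unperturbed quadratic attraction, the limit flow exists locally in time in every dimension, and the modulated energy is bounded by a multiple of its initial value plus $O(\eps)$ (Theorem~\ref{th2}).
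\item[c)] The limit is false in general if one drops both (H2d) and the restriction on $p$ (Theorem~\ref{th3}). The obstruction comes from Liouville's theorem.
\end{itemize}

\noindent{\bf Outline of the paper.}
Section~\ref{Prel} states the results. Section~\ref{sec:asym} constructs smooth limit flows. Section~\ref{sec:min} contains the estimates on the interaction energy and the choice of the extension. Convergence is proved in Section~\ref{sec:flux}, and the counterexample is built in Section~\ref{sec:fail}. Appendix~\ref{sec:ell} treats ellipsoids.

\section{Preliminaries and Main Results}\label{Prel}

\subsection{Notations and Main Assumptions}

Let $N\ge2$ and $\lambda\ge0$. The total mass is $1$; another value amounts to rescaling $\eps$. The field $u_{ext}$ is continuous, bounded, and Lipschitz in $x$ uniformly in $t$. Throughout,
\[
-N<p<2,\qquad s=\frac{p+N}2,\qquad n=\lceil s\rceil .
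\]
We write $\E_K[\mu]=\iint K(x-y)\ud\mu(x)\ud\mu(y)$ and $\E=\E_W$. Let $\mathcal P$ be the set of probability measures with $\E<\infty$, and let $\mathcal P_0$ consist of those with center of mass $0$. We assume:
\begin{itemize}
\item[{\bf(A1)}] $W=\alpha E_p+\beta\Lambda x\cdot x+\gamma|x|^q+w$, with $\alpha>0$, $\beta,\gamma\ge0$, $\beta+\gamma>0$, $2\le q\le4$ and $\Lambda=\mathrm{diag}(\Lambda_i)>0$. The function $w$ is continuous, even, and $o(|x|^2)$ at infinity. If $\gamma=0$ we set $q=2$.
\item[{\bf(A2)}] For some $\kappa<1$, we have $\E_w[\rho-\rho']\ge-\kappa\alpha\,\E_{E_p}[\rho-\rho']$ for all $\rho,\rho'\in\mathcal P_0$.
\item[{\bf(A3)}] $\int_{|\xi|>1}|\xi|^{2(s+n+1)}|\widehat w(\xi)|^2\ud\xi<\infty$.
\end{itemize}
Condition (A2) is the integrated form of the inequality $\widehat w\ge-\kappa\alpha\widehat{E_p}$ in \cite[(H2b)]{GM}. For $p\le2-N$, (A3) is the high frequency part of \cite[(H2c)]{GM}.

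The energy has a unique minimizer $\rho_0$ in $\mathcal P_0$, and its support $\Sigma$ is compact (Section~\ref{sec:coer}). We set
\[
\zeta=W*\rho_0-\E[\rho_0],\qquad \D[\rho]=\E[\rho]-\E[\rho_0].
\]
Hypothesis (H2d) of \cite{GM} asks that every Lipschitz field $u$ tangent to $\pa\Sigma$ satisfy, for some $C_0$,
\begin{equation}\label{T}
|u\cdot\na\zeta|\le C_0\,\zeta\qquad\text{in }\R^N\setminus\Sigma .
\end{equation}

\subsection{Solutions of the Vlasov Equation and of the Limit System}

Elements of $\mathcal P$ have a finite moment of order $q$ and belong to $H^{-s}(\R^N)$. A frequency cutoff gives $w=w_1+w_2$, where $w_1$ is smooth with all derivatives $O(1+|x|^2)$, and $w_2\in H^{s+n+1}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{w2}
\|w_2*\mu\|_{C^{n+1}_b}\le C\|\mu\|_{H^{-s}} .
\end{equation}
For a bounded Lipschitz field $\Theta$ and an even kernel $K$, define
\[
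\Cm_K[\Theta;\rho,\rho']=\iint_{x\ne y}(\Theta(x)-\Theta(y))\cdot\na K(x-y)\ud\rho(x)\ud\rho'(y).
\]
The contribution of $w_2$ is read as $\int\Theta\cdot\na(w_2*\rho')\ud\rho+\int\Theta\cdot\na(w_2*\rho)\ud\rho'$. Then $\Cm=\Cm_W$ is well defined on $\mathcal P\times\mathcal P$, and $\frac12\Cm[\Theta;\rho,\rho]$ is the symmetrized form of $\int\Theta\cdot\na(W*\rho)\ud\rho$.

By a \emph{weak solution} of \eqref{VP} on $[0,T]$ we mean a measurable family of probability densities $f_\eps(t)$ whose energy
$\mathscr H_\eps=\frac12\iint|v|^2f_\eps+\frac1{2\eps}\D[\rho_\eps]$
is bounded in time and which satisfies, for every $t$,
\begin{align}
\Big[\int\varphi\,\rho_\eps\Big]_0^t&=\int_0^t\!\iint(\pa_t+v\cdot\na)\varphi\,f_\eps,\label{mass}\\
\Big[\int\Theta\cdot j_\eps\Big]_0^t&=\int_0^t\!\iint\big(v\cdot(\pa_t+v\cdot\na)\Theta+\lambda(u_{ext}-v)\cdot\Theta\big)f_\eps-\frac1{2\eps}\int_0^t\Cm[\Theta;\rho_\eps,\rho_\eps],\label{mom}\\
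\big[\mathscr H_\eps\big]_0^t&\le\lambda\int_0^t\!\iint v\cdot(u_{ext}-v)f_\eps .\label{ener}
\end{align}
Here $\varphi(t,x)$ is any Lipschitz function and $\Theta(t,x)$ is any bounded Lipschitz field. These are the balance laws used in \cite{GM}; see \cite[Section~5.1]{GM} for a discussion of existence. Our convergence results apply to every such solution. We put $X_\eps=\int x\rho_\eps$ and $V_\eps=\int j_\eps$.

In the limit, the center of mass is the unique global solution of
\[
X'=V,\qquad V'=\lambda\Big(\int u_{ext}(t,x+X)\ud\rho_0(x)-V\Big),\qquad(X,V)(0)=(X^\init,V^\init).
\]
Set $U(t,x)=u_{ext}(t,x+X(t))-\int u_{ext}(t,y+X(t))\ud\rho_0(y)$. In the moving frame, the lake equation reads
\begin{equation}\label{lake}
\na\cdot(\rho_0u)=0\ \text{ in }\mathcal D'(\R^N),\qquad F:=\lambda(U-u)-\pa_tu-u\cdot\na u=\na P\ \text{ on }\Sigma .
\end{equation}
Let $\mathcal G$ be the closure of $\{\na\varphi:\varphi\in C_c^\infty(\R^N)\}$ in $L^2(\rho_0;\R^N)$.

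\begin{defin}\label{def:strong}
A strong solution of \eqref{lake} is a compactly supported Lipschitz field $u$ on $[0,T]\times\R^N$ such that:
\begin{itemize}
\item $\sup_t\|u(t)\|_{W^{n,\infty}}<\infty$, and $\na\cdot(\rho_0u(t))=0$ for all $t$;
\item $F$ has an essential limit, still denoted by $F$, at $\mathrm dt\otimes\rho_0$-almost every point, and $F(t)\in\mathcal G$ for almost every $t$.
\end{itemize}
\end{defin}

For $p\le2-N$ we have $n=1$, which is the Lipschitz class of \cite{GM}. The essential limits exist automatically if $u$ is $C^1$. They allow us to integrate $F$ against weakly convergent measures, a step that also occurs in \cite[Corollary~6.2]{GM}.

Suppose $\rho_0$ is uniform on a sphere. Then the constraint says that $u$ is tangent to the sphere with zero surface divergence, and $\mathcal G$ consists of the fields whose tangential part is a surface gradient. So \eqref{lake} is the incompressible Euler system on the sphere, with force $\lambda(U-u)$.

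\subsection{Limit $\eps\to0$: Main Theorems}

Given a strong solution, let $\rho(t)=\rho_0(\cdot-X(t))$, $\V(t,x)=V(t)+u(t,x-X(t))$ and
\[
\M_\eps(t)=\frac12\iint|v-\V|^2f_\eps\ud v\ud x+\frac{\D[\rho_\eps]}{2\eps}+\frac12|X_\eps-X|^2+\frac12|V_\eps-V|^2 .
\]

\begin{theo}\label{th1}
Assume {\rm(A1)--(A3)}, let $u$ be a strong solution on $[0,T]$, and suppose that one of the following holds:
\begin{itemize}
\item[(a)] $\Lambda=I$ and $w=0$;
\item[(b)] $W$ is radial, and either $p<3-N$ or $\Sigma$ has empty interior;
\item[(c)] $\gamma=0$, $w=0$ and $p\le4-N$;
\item[(d)] $u(t)$ satisfies \eqref{T} uniformly in $t$.
\end{itemize}
If $f_\eps$ are weak solutions with $\M_\eps(0)\to0$, then $\sup_{[0,T]}\M_\eps\to0$. In particular, $\rho_\eps(t)\to\rho(t)$ and $j_\eps(t)\to\rho(t)\V(t)$ narrowly, uniformly on $[0,T]$.
\end{theo}

Case (a) contains all the kernels \eqref{power}. Case (d) with $\gamma=0$ and $p\le2-N$ is the setting of \cite{GM}.

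\begin{theo}\label{th2}
Let $W=\alpha E_p+\beta\Lambda x\cdot x$, with $\Lambda=I$ or $p\le4-N$, and let $u_{ext}$ be smooth.
\begin{itemize}
\item[(i)] For all $X^\init,V^\init$ and all $u^\init\in C_c^\infty$ with $\na\cdot(\rho_0u^\init)=0$, there exist $T>0$ and a $C^\infty$ strong solution on $[0,T]$ with $u(0)=u^\init$ on $\Sigma$.
\item[(ii)] For any $C^\infty$ strong solution on any interval $[0,T]$, there is $C$ such that all weak solutions satisfy
\[
\sup_{[0,T]}\M_\eps\le C\big(\M_\eps(0)+\eps\big).
\]
\end{itemize}
\end{theo}

One would like to have Theorem~\ref{th1} under (A1)--(A3) alone. That statement is false.

\begin{theo}\label{th3}
Let $N\ge3$, $0<p<2$ and $u_{ext}=0$. There exist $\Lambda$ and an even $w_0\in C_c^\infty(\R^N)$ such that, for all small $\eta>0$, the kernel $W=E_p+\Lambda x\cdot x+\eta w_0$ satisfies {\rm(A1)--(A3)} and has the following property. There are a global $C^\infty$ strong solution of \eqref{lake} and global classical solutions $f_\eps$ of \eqref{VP}, with $C_c^\infty$ data, such that $\M_\eps(0)\to0$, but for every $T>0$ no subsequence of $j_\eps$ converges to $\rho\V$ in $\mathcal D'((0,T)\times\R^N)$.
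\end{theo}

We do not know whether \eqref{T} can be dropped for unperturbed anisotropic kernels with $p>4-N$, for all radial kernels with $p\ge3-N$, or for all non-radial kernels with $p\le3-N$. Outside the setting of Theorem~\ref{th2}, the existence of the strong solution remains an assumption.

\section{The Asymptotic System: Proof of Theorem \ref{th2}(i)}\label{sec:asym}

For degenerate densities, the lake equation was solved in two dimensions in \cite{BM,AL}. We use an expansion in orthogonal polynomials, which works in any dimension. The commutation property in Step~1 was observed for constant density by Colin de Verdi\`ere and Vidal \cite[Section~3.3]{CV}.

When $p\le4-N$, Proposition~\ref{prop:ell} describes $\rho_0$. When $\Lambda=I$ and $p>4-N$, $\rho_0$ is uniform on a sphere \cite[Theorem~1]{FM}. In both cases $\rho_0$ lives in a coordinate subspace $\R^k$. In variables $y_i=x_i/a_i$, it is either $c(1-|y|^2)_+^\nu\ud y$ with $\nu>-1$, or the uniform measure on $\{|y|=1\}$ with $k\ge3$. In the second case we set $\nu=-1$. We always have $k+2\nu>0$. Fields normal to $\R^k$ belong to $\mathcal G$, so we work with $\R^k$-valued fields. Let $\|\cdot\|$ be the norm of $L^2(\rho_0)$, let $\mathbb P$ be the orthogonal projection onto $\mathcal G^\perp$, and put $\br m=1+m$.

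\medskip\noindent{\bf Step 1: the projection preserves degrees.}
With $\mathsf D=y\cdot\na_y$, the operator $\mathcal L=-\Delta_y+\mathsf D(\mathsf D+k+2\nu)$ satisfies
\begin{equation}\label{dir}
\int\phi\,\mathcal L\psi\ud\rho_0=\int\big(\na_y\phi\cdot\na_y\psi-\mathsf D\phi\,\mathsf D\psi\big)\ud\rho_0
\end{equation}
for smooth $\phi,\psi$. On the sphere, $-\mathcal L$ is the Laplace--Beltrami operator. Let $\pi_m$ be the orthogonal projection onto the polynomials of degree $\le m$ that are orthogonal to those of lower degree. Since $\mathcal L$ is symmetric and does not raise degrees, $\mathcal L\pi_m=m(m+k+2\nu)\pi_m$. These eigenvalues are distinct.

The identity $\mathsf D\pa_i=\pa_i(\mathsf D-1)$ shows that $\mathcal L$, acting componentwise, maps gradients of polynomials to gradients of polynomials. This holds for $\na_x$ as well as $\na_y$, since they differ by a constant matrix. On polynomials of bounded degree, $\pi_m$ is a polynomial in $\mathcal L$. Hence $\pi_m$ preserves $\mathcal G$ and commutes with $\mathbb P$.

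\medskip\noindent{\bf Step 2: polynomial inequalities.}
Let $\phi$ have degree $\le m$. Markov's inequality bounds its gradient along $\Sigma$ by $Cm^2\sup_\Sigma|\phi|$. Balls of radius $r\le1$ centered on $\Sigma$ have $\rho_0$-measure at least $cr^{k+\nu_+}$. Therefore, for some $M$ and all integers $l\ge1$,
\begin{equation}\label{markov}
\|\phi\|_{C^l(\Sigma)}\le C_l\br m^{M+2(l-1)}\|\phi\|.
\end{equation}
Together with \eqref{dir}, this shows that the norms $\|\phi\|_\sigma^2=\sum_m\br m^{2\sigma}\|\pi_m\phi\|^2$ define the topology of $C^\infty(\Sigma)$.

A smooth field $z\in\mathcal G^\perp$ is tangent to $\{|y|=1\}$, because its flow preserves $\rho_0$. Write $z\cdot\na_x=\bar z\cdot\na_y$, so that $|\bar z\cdot y|\le C\|z\|_{C^1}(1-|y|^2)$. The Cauchy--Schwarz inequality for the matrix $I-y\otimes y$ gives
\[
|\bar z\cdot\na_y\phi|^2\le\Big(|\bar z|^2+\frac{(\bar z\cdot y)^2}{1-|y|^2}\Big)\big(|\na_y\phi|^2-|\mathsf D\phi|^2\big),
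\]
where the fraction is absent on the sphere. By \eqref{dir},
\begin{equation}\label{bern}
\|z\cdot\na\phi\|\le C\|z\|_{C^1(\Sigma)}\br m\|\phi\|.
\end{equation}

\noindent{\bf Step 3: energy estimate.}
Let $u\in\mathcal G^\perp$ be a polynomial, $u_i=\pi_iu$, and $b_{ijl}=\int(u_i\cdot\na u_j)\cdot u_l\ud\rho_0$. Since $u_i\in\mathcal G^\perp$, we have $b_{ijl}=-b_{ilj}$. By orthogonality, $b_{ijl}=0$ unless $l\le i+j$ and $i\le j+l$. For $\sigma\ge1$ we estimate
\[
S=\sum_{i,j,l}\br l^{2\sigma}b_{ijl}=\sum_i\sum_{j<l}\big(\br l^{2\sigma}-\br j^{2\sigma}\big)b_{ijl}.
\]
If $i\le j$, then $0<l-j\le i$, and \eqref{markov}--\eqref{bern} bound the summand by
\[
C\br i^{M+1}\|u_i\|\;\br j^\sigma\|u_j\|\;\br l^\sigma\|u_l\|.
\]
If $j<i$, then $|l-i|\le j$, and \eqref{markov} bounds it by $C\br j^M\|u_j\|\,\br i^\sigma\|u_i\|\,\br l^\sigma\|u_l\|$. In each case we sum first over the two large indices, using Cauchy--Schwarz. This gives
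\[
|S|\le C_\sigma\|u\|_\sigma^2\sum_i\br i^{M+2}\|u_i\|\le C_\sigma\|u\|_{M+3}\|u\|_\sigma^2 .
\]
Hence the Galerkin approximations of $\pa_tu=\mathbb P(\lambda(U-u)-u\cdot\na u)$, taken in the polynomials of $\mathcal G^\perp$ of degree $\le m$, satisfy
\[
\frac{\mathrm d}{\mathrm dt}\|u\|_\sigma^2\le C_\sigma\|u\|_{M+3}\|u\|_\sigma^2+\lambda\|U\|_\sigma^2 .
\]
Taking $\sigma=M+3$ gives a time $T>0$ independent of $m$. All the higher norms are then bounded on $[0,T]$. The Arzel\`a--Ascoli theorem yields a solution, which is smooth in time by the equation. We extend it to a compactly supported smooth field on $[0,T]\times\R^N$. \qed

\medskip
For any smooth strong solution in this setting, the pressure is smooth. Indeed, since $F\in\mathcal G$, the part of $F$ tangent to $\Sigma$ is a closed smooth $1$-form, and $\Sigma$ is simply connected. The normal derivatives of an extension of its primitive can be prescribed freely. Thus
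\begin{equation}\label{press}
F=\na P\ \text{ on }[0,T]\times\Sigma\quad\text{for some }P\in C_c^\infty([0,T]\times\R^N).
\end{equation}

\section{Minimizers of the Interaction Energy}\label{sec:min}

\subsection{Coercivity Inequalities}\label{sec:coer}

The representation
\begin{equation}\label{gauss}
E_p(x)=\frac1{2\Gamma(1-p/2)}\int_0^\infty\big(e^{-|x|^2/t}-\one_{t>1}\big)t^{p/2-1}\ud t+\text{const}
\end{equation}
gives $\E_{E_p}[\mu]=c\int|\xi|^{-2s}|\widehat\mu|^2\ud\xi$, with $c>0$, when $\mu$ is a difference of two elements of $\mathcal P_0$. For such $\mu$ the quadratic part of $W$ contributes nothing, and $\E_{|x|^q}[\mu]\ge0$ by a theorem of Lopes \cite{Lo}. So (A2) gives $\E[\mu]\ge c\|\mu\|_{H^{-s}}^2$, and $\E$ is strictly convex on $\mathcal P_0$.

A compactly supported minimizer exists \cite{CCP}. It is therefore unique in $\mathcal P_0$, and it is radial if $W$ is. By the usual Euler--Lagrange argument (see \cite{BCLR}), $\zeta$ vanishes $\rho$-almost everywhere on $\Sigma$, for each $\rho\in\mathcal P$. Outside $\Sigma$, the function $\zeta$ is $C^1$ and nonnegative, and $\zeta\ge c|x|^q$ for large $|x|$. For $\rho\in\mathcal P_0$ and $\mu=\rho-\rho_0$, expanding the energy gives
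\begin{equation}\label{coer}
\D[\rho]=\E[\mu]+2\int\zeta\ud\rho\ge c\|\mu\|_{H^{-s}}^2+2\int\zeta\ud\rho .
\end{equation}
The same expansion shows that an element of $\mathcal P_0$ whose potential is minimal at every point of its support must be $\rho_0$.

Let $\varphi$ be smooth and bounded. We split it with a fixed large cutoff and note that the mass of $\rho$ far away is at most $C\min(1,\D[\rho])$. This gives
\begin{equation}\label{test}
\Big|\int\varphi\ud\mu\Big|\le C_\varphi\,\D[\rho]^{1/2},
\end{equation}
where $C_\varphi$ depends on $\|\varphi\|_\infty$ and on the $C^n$ norm of $\varphi$ in a fixed ball. In particular, $\D[\rho]\to0$ implies $\rho\to\rho_0$ narrowly.

\subsection{Variation of the Energy Along a Flow}

For a Lipschitz field $u(x)$, let $\|u\|_*=\|u\|_{W^{1,\infty}}$ if $s\le1$. If $s>1$, we add the norm of multiplication by $\na u$ on $H^{s-1}$. By interpolation, $\|u\|_*\le C\|u\|_{W^{n,\infty}}$. The next lemma is a variant of the commutator estimates of \cite{Se,NRS,HRS}, in a form that lets $\na u$ jump.

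\begin{lemma}\label{lem:comm}
If $u$ is supported in $B_R$ and $\rho\in\mathcal P_0$, then $|\Cm[u;\mu,\mu]|\le C_R\|u\|_*\D[\rho]$, where $\mu=\rho-\rho_0$.
\end{lemma}

\begin{proof}
Assume $\|u\|_*=1$ and $\Sigma\subset B_R$. By interpolation, $\na u$ multiplies $H^r$ for $0\le r\le s-1$. By the Leibniz rule and duality, $u$ multiplies $H^r$ for $|r|\le\max(s,1)$.

\emph{Step 1.} For real $h\in H^\infty$, let $\mathcal B_r(h)=\int(u\cdot\na h)(-\Delta)^rh$. Then $\mathcal B_0(h)=-\frac12\int(\na\cdot u)h^2$. For $0<r<1$, an integration by parts, as in \cite[Section~6.2]{GM}, gives
\[
\mathcal B_r(h)=-c\iint\frac{|h(x)-h(y)|^2}{|x-y|^{N+2r}}\Big(\na\cdot u(x)+\na\cdot u(y)-(N+2r)\frac{(x-y)\cdot(u(x)-u(y))}{|x-y|^2}\Big).
\]
For $r\ge1$,
\[
\mathcal B_r(h)=\sum_i\mathcal B_{r-1}(\pa_ih)+\sum_i\int(\pa_iu\cdot\na h)(-\Delta)^{r-1}\pa_ih .
\]
By induction, $|\mathcal B_r(h)|\le C\|h\|_{H^r}^2$ for $0\le r\le s$. If $1<s<r<s+\frac12$, we use the recursion once more and pair $H^{s-1}$ with $H^{1-s}$ in its last term. Thus
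\begin{equation}\label{Br}
|\mathcal B_r(h)|\le C\|h\|^2_{H^{2r-s}}\qquad\text{if }r=s\text{ or }1<s<r<s+\tfrac12 .
\end{equation}

\emph{Step 2.} Let $\chi\in C_c^\infty$ be radial and equal to $1$ on a large ball $B_L$. Let $K$ be one of $\chi E_p$, $\chi|x|^q$ and $\chi(\beta\Lambda x\cdot x+w_1)$. We claim that
\begin{equation}\label{near}
|\Cm_K[u;\mu,\mu]|\le C\|\mu\|_{H^{-s}}^2 .
\end{equation}
It suffices to prove this for mollifications of $\mu$. Indeed, the integrand is continuous off the diagonal and is $O(|x-y|^{\min(p,2)})$ near it. For $p>0$ it is bounded and continuous. For $p\le0$ the diagonal is negligible, and the mollified integrands are dominated by $C(1+|x-y|^p)$.

So assume $\mu\in H^\infty$, in which case $\Cm_K=2\int u\cdot\na(K*\mu)\,\mu$. Any part of $\widehat K$ that is $O((1+|\xi|)^{-2s-1})$ obeys \eqref{near}, because $u$ multiplies $H^s$. This settles the third kernel. For the first two,
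\[
\widehat K=c(1+|\xi|^2)^{-r}+O\big((1+|\xi|)^{-2r-2}\big),
\]
with $r=s$ and $r=(q+N)/2$ respectively. We may assume $r<s+\frac12$. For the second kernel this forces $p>1$, hence $s>1$, so \eqref{Br} applies in both cases. With $h=(1-\Delta)^{-r}\mu$, it remains to bound
\[
\int(u\cdot\na h)\mu=\mathcal B_r(h)+\int(u\cdot\na h)\big[(1-\Delta)^r-(-\Delta)^r\big]h .
\]
The operator in brackets has symbol $O((1+|\xi|)^{2r-2})$, so the last term is at most $C\|h\|_{H^s}\|h\|_{H^{2r-s}}$. Since $\|h\|_{H^s}\le\|h\|_{H^{2r-s}}=\|\mu\|_{H^{-s}}$, we obtain \eqref{near}.

\emph{Step 3.} The kernel $w_2$ satisfies \eqref{near} by \eqref{w2}. There remains $K=(1-\chi)(W-w_2)$. Its integrand vanishes unless one point lies in $B_R$ and the other, say $y$, satisfies $|y|\ge L-R$. For $L$ large it is then bounded by $C|y|^q\le C\zeta(y)$. Hence $|\Cm_K[u;\mu,\mu]|\le C\int\zeta\ud\rho$, and \eqref{coer} concludes the proof.
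\end{proof}

\begin{proposition}\label{prop:transport}
Let $u$ be supported in $B_R$, with $\|u\|_*<\infty$ and $\na\cdot(\rho_0u)=0$, and assume \eqref{T}. Then
\[
|\Cm[u;\rho,\rho]|\le(C_R\|u\|_*+C_0)\,\D[\rho]\qquad\text{for all }\rho\in\mathcal P_0 .
\]
\end{proposition}

\begin{proof}
The flow $\phi_\tau$ of $u$ preserves $\rho_0$, hence $\Sigma$ and its complement. For $K=W-w$ we thus have
\[
\int(K*\rho_0)\circ\phi_\tau\ud\rho=\iint K(\phi_\tau x-\phi_\tau y)\ud\rho(x)\ud\rho_0(y).
\]
Since $|x||\na K(x)|\le C(1+|x|^p+|x|^q)$, we can differentiate under the integral sign. Also $\int u\cdot\na(w*\rho)\ud\rho_0=0$. It follows that
\[
\Cm[u;\rho,\rho_0]=\frac{\mathrm d}{\mathrm d\tau}\Big|_{\tau=0}\int\zeta\circ\phi_\tau\ud\rho .
\]
The image of $\rho$ under $\phi_\tau$ belongs to $\mathcal P$, so $\zeta\circ\phi_\tau=0$ $\rho$-almost everywhere on $\Sigma$. Outside $\Sigma$, \eqref{T} gives $|\zeta\circ\phi_\tau-\zeta|\le(e^{C_0|\tau|}-1)\zeta$. Therefore $|\Cm[u;\rho,\rho_0]|\le C_0\int\zeta\ud\rho$, and in particular $\Cm[u;\rho_0,\rho_0]=0$. Now write $\Cm[u;\rho,\rho]=\Cm[u;\mu,\mu]+2\Cm[u;\rho,\rho_0]$ and apply Lemma~\ref{lem:comm}.
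\end{proof}

\subsection{Choice of the Extension}

Let $u$ be a strong solution. We call a compactly supported Lipschitz field $\tilde u$ on $[0,T]\times\R^N$ an \emph{adapted extension} of $u$ if:
\begin{itemize}
\item $\tilde u=u$ on $[0,T]\times\Sigma$, and $\sup_t\|\tilde u(t)\|_*<\infty$;
\item $\tilde u(t)$ satisfies \eqref{T} uniformly in $t$;
\item the field $\tilde F$ associated with $\tilde u$ by \eqref{lake} has the same essential limit as $F$ at $\mathrm dt\otimes\rho_0$-almost every point.
\end{itemize}

\begin{proposition}\label{prop:ext}
In each case of Theorem~\ref{th1}, an adapted extension exists. In the setting of Theorem~\ref{th2}(ii), it can be chosen smooth.
\end{proposition}

In case (d) we take $\tilde u=u$. Case (c) is treated in Section~\ref{sec:ellext}. For the rest of this section $W$ is radial. We write $x=r\omega$ with $|\omega|=1$, $O=\R^N\setminus\Sigma$, and $\pa\Sigma=\{|x|\in\mathcal R\}$. The compact set $\mathcal R$ has empty interior, but it may be infinite.

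\medskip\noindent{\bf The radial component.}
Let $g=u\cdot\omega$ and $\ur=g\,\omega$. For fixed $t$ the flow of $u(t)$ preserves $\pa\Sigma$, so $|x|$ is constant along its trajectories there. Hence $\ur=0$ on $\pa\Sigma$.

To deal with the origin, we first note that $\rho_0$ has no atom. This is clear if $p\le0$. If $p>0$, an atom at $x_0$ would give $\Delta\zeta\le C-c|x-x_0|^{p-2}<0$ near $x_0$, where $\zeta$ has a minimum. There are then three cases.
\begin{itemize}
\item If $0\in O$, we cut $u$ off near $0$.
\item If $0$ is interior to $\Sigma$, we cut $\ur$ off near $0$. This will not affect $\tilde u$.
\item Otherwise, boundary spheres accumulate at $0$. The Taylor polynomial $\mathsf T$ of $u(t)$ at $0$ of degree $n-1$ satisfies $x\cdot\mathsf T=O(|x|^{n+1})$ on these spheres. So $x\cdot\mathsf T\equiv0$ and $\ur=(\omega\otimes\omega)(u-\mathsf T)$.
\end{itemize}
In all cases $\ur$ is Lipschitz in $(t,x)$, and $\ur(t)$ is bounded in $W^{n,\infty}$.

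We will take
\begin{equation}\label{utilde}
\tilde u=u-\vartheta(|x|)\,\ur,\qquad0\le\vartheta\le1,\qquad\vartheta=0\text{ on }\Sigma,\qquad|\vartheta'||\ur|\le C\text{ in }O.
\end{equation}
For such a field the condition on $\tilde F$ is automatic. Indeed, $\tilde F=F$ in the interior of $\Sigma$. With $D_t=\pa_t+u\cdot\na$, we have $|\tilde F-F|\le C(|\ur|+|D_t\ur|)$ almost everywhere. Let $(t_0,x_0)$, with $x_0\in\pa\Sigma\setminus\{0\}$, be a point where $F$ has an essential limit. Then $D_t\ur$ has one too. Since $\ur$ vanishes along the trajectory through $(t_0,x_0)$, integration along nearby trajectories shows that this limit is $0$.

\medskip\noindent{\bf Proof of Proposition \ref{prop:ext} in case (b).}
Take $\vartheta=\one_O$. Then $\tilde u$ is Lipschitz and is tangent to spheres in $O$, so $\tilde u\cdot\na\zeta=0$ there. If $s\le1$, we are done. If $\Sigma$ has empty interior, then $\tilde u=u-\ur\in W^{n,\infty}$. This field is smooth when $u$ is smooth and $\Sigma$ is a sphere.

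Now let $\sigma=s-1\in(0,\frac12)$, so that $n=2$. We must show that $b=\one_O\na\ur$ multiplies $H^\sigma$. Since $b$ is bounded, it suffices to prove
\begin{equation}\label{mult}
\int|h(x)|^2I(x)\ud x\le C\|h\|_{H^\sigma}^2,\qquad I(x)=\int\frac{|b(x)-b(y)|^2}{|x-y|^{N+2\sigma}}\ud y .
\end{equation}
We have $|b(x)-b(y)|\le C\min(1,|x-y|)+|\na\ur(x)|\,|\one_O(x)-\one_O(y)|$. Hence
\[
I(x)\le C+C|\na\ur(x)|^2\,\mathrm{dist}(x,\pa\Sigma)^{-2\sigma}.
\]
On $\pa\Sigma$ the last term is absent almost everywhere, because $\na\ur=0$ almost everywhere there. On a component $\{r<|x|<r'\}$ of $\R^N\setminus\pa\Sigma$, Rolle's theorem along rays gives $|\na\ur|\le C(r'-r)$. Since $\sigma<\frac12$, the fractional Hardy inequality gives $\int|h|^2\,\big||x|-r\big|^{-2\sigma}\le C\|h\|^2_{\dot H^\sigma}$, uniformly in $r$ by scaling. We sum over the components. As $\sum(r'-r)^2<\infty$ and at most two components are not annuli, \eqref{mult} follows. \qed

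\medskip\noindent{\bf Proof of Proposition \ref{prop:ext} in case (a).}
For $x\ne0$ and $m\ge2$,
\begin{equation}\label{lap}
\begin{gathered}
\Delta^mW=-\alpha c_m(p)|x|^{p-2m}+\gamma q\,c_m(q)|x|^{q-2m},\\
c_m(p)=(p+N-2)\prod_{j=1}^{m-1}(2j-p)(2j+2-N-p).
\end{gathered}
\end{equation}
If $p>4-N$, this gives $\Delta^2\zeta\ge c|x|^{p-4}*\rho_0$ in $\mathcal D'$. If $p=4-N$, then $\Delta E_p=-2|x|^{2-N}$ and $\Delta^2\zeta\ge c\rho_0$. In both cases $\Sigma$ has empty interior, so case (b) applies. It also applies if $p<3-N$. We are left with
\[
3-N\le p<4-N,\qquad n=2 .
\]
Fix $L\ge\|\pa_r^2g\|_\infty$, and for $0<r\in\mathcal R$ set $a(r)=L^{-1}\max_{t,\omega}|\pa_rg(t,r\omega)|$. By Taylor's formula on a maximizing ray, no other point of $\mathcal R$ is at distance less than $2a(r)$ from $r$. If $\mathcal R$ accumulates at $0$, this gives $a(r)\le r/2$. Otherwise we obtain the same bound by enlarging $L$.

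Call $r$ an \emph{edge} if $a(r)>0$ and $\Sigma$ contains one of the two open shells of width $2a(r)$ adjacent to $\{|x|=r\}$. The other shell then lies in $O$. The following lemma is proved below.

\begin{lemma}\label{lem:edge}
There are $\theta\in(0,\frac12)$ and $C$ such that $d\,|\na\zeta|\le C\zeta$ at all points of $O$ whose distance $d$ to an edge sphere $\{|x|=r\}$ is at most $\theta a(r)$.
\end{lemma}

Fix a smooth $\vartheta_0$ with values in $[0,1]$, equal to $0$ near $0$ and to $1$ near $[1,\infty)$. In \eqref{utilde}, take $\vartheta=\vartheta_0(d/(\theta a(r)))$ in the layers described in the lemma, and $\vartheta=1$ in the rest of $O$. Then $\tilde u\cdot\na\zeta$ vanishes in $O$ outside these layers. Inside them, $|\tilde u\cdot\na\zeta|\le Cd|\na\zeta|\le C\zeta$.

It remains to bound $e=(1-\vartheta)\ur$ in $W^{2,\infty}$. In the layer of an edge $r$ we have $|\ur|\le Ca(r)^2$ and $|\na\ur|\le Ca(r)$. So $|\na e|\le Ca(r)$ and $|\na^2e|\le C$ there. Near a boundary sphere with $a(r)>0$ that is not an edge, $e=0$. Thus $e$ is locally $W^{2,\infty}$, with a uniform bound, outside the closed set $S$ formed by the boundary spheres with $a(r)=0$ and by the origin if it lies in $\pa\Sigma$. On $S$, both $\ur$ and $\na\ur$ vanish. Hence $|\na e|\le C\,\mathrm{dist}(\cdot,S)$, and $\na e$ is globally Lipschitz. \qed

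\begin{proof}[Proof of Lemma \ref{lem:edge}]
Suppose the lemma fails. Then there are edges $r_i$, with $a_i=a(r_i)$, and distances $\delta_i=o(a_i)$ such that
\begin{equation}\label{contra}
\delta_i|\na\zeta(x_i+\delta_ie_1)|>i\,\zeta(x_i+\delta_ie_1).
\end{equation}
Here $x_i=\pm r_ie_1$, with the sign chosen so that $e_1$ points into $O$. Let $M_i(\ell)=\rho_0(B(x_i,\ell))$.

\emph{Step 1: the flow determines the profile of $\rho_0$.}
Write $\rho_0=\varrho(\mathrm dr)\ud\omega$, and fix $(t,\omega)$ realizing $a_i$. We test $\na\cdot(\rho_0u)=0$ with products of a radial and an angular function, integrate by parts on the sphere, and concentrate the angular function at $\omega$. Along this ray we get
\begin{equation}\label{ode}
(g\varrho)'+b\varrho=0\quad\text{in }\mathcal D'(r_i-a_i,r_i+a_i),\qquad b=\na\cdot u-g'-(N-1)g/r .
\end{equation}
On this interval, $b$ and $g'$ are Lipschitz uniformly in $i$. With $d=|r-r_i|$, we have $|g'(r_i)|=La_i$ and $|g|\ge La_id/2$. Solving \eqref{ode} on the side of $\Sigma$ gives
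\begin{equation}\label{profile}
\varrho=c_i\,d^{\nu_i}\exp\big(O((1+|\nu_i|)d/a_i)\big),\qquad\nu_i=-1-b(r_i)/g'(r_i),\qquad c_i>0 .
\end{equation}
The mass is finite, so $\nu_i>-1$ and $b(r_i)\ne0$. Since $g\varrho$ is absolutely continuous across $r_i$, \eqref{ode} then shows that $\varrho$ has no atom at $r_i$.

\emph{Step 2: a tail bound.}
In our range $c_m(p)>0$. The ratio of the $j$-th factors in $c_m(q)$ and $c_m(p)$ is $1-(q-p)/j+O(j^{-2})$, so $c_m(q)/c_m(p)\to0$. By \eqref{lap}, we can fix $m$ such that
\[
-\Delta^mW\ge c|x|^{p-2m}\qquad\text{for }0<|x|\le\mathrm{diam}\,\Sigma .
\]
For $\ell\le a_i$, let $\varphi\ge0$ be a standard bump of integral $1$ supported in $B(x_i-\frac\ell4e_1,\frac\ell8)\subset\Sigma$. Then
\[
0=\int\zeta\,\Delta^m\varphi=\int(W*\Delta^m\varphi)\ud\rho_0 .
\]
For $y\in\Sigma$, the last integrand is at most $-c|y-x_i|^{p-2m}$ if $|y-x_i|\ge\ell$. By scaling, it is $O(\ell^{p-2m})$ if $|y-x_i|<\ell$. Therefore
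\begin{equation}\label{tail}
\int_{|y-x_i|\ge\ell}|y-x_i|^{p-2m}\ud\rho_0(y)\le C\ell^{p-2m}M_i(\ell).
\end{equation}
In particular $M_i(2\ell)\le CM_i(\ell)$. Letting $\ell\to0$ and using \eqref{profile}, we find $2^{N+\nu_i}\le C$. So we may assume that $\nu_i\to\nu\in[-1,\infty)$.

\emph{Step 3: blow-up.}
Set
\[
\rho_i(A)=\frac{\rho_0(x_i+\delta_iA)}{M_i(\delta_i)},\qquad Z_i(y)=\frac{\zeta(x_i+\delta_iy)}{\delta_i^pM_i(\delta_i)} .
\]
We have $\delta_i/a_i\to0$ and $\delta_i/r_i\to0$. By \eqref{profile}, $\rho_i$ converges vaguely to a measure $\rho_\infty$. It is a positive multiple of $(-y_1)_+^\nu\ud y$ if $\nu>-1$, and of the surface measure of $\{y_1=0\}$ if $\nu=-1$. Moreover,
\[
\na^{2m+1}Z_i=\na^{2m+1}\big(\alpha E_p+\gamma\delta_i^{q-p}|\cdot|^q\big)*\rho_i .
\]
This kernel is $O(|y|^{p-2m-1})$ for $|y|\le C/\delta_i$. By \eqref{tail} with $\ell=\delta_i$, the part of $\rho_i$ outside $B_R$ contributes $O(1/R)$ on any fixed compact set, uniformly in $i$. Hence
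\[
\na^{2m+1}Z_i\to\alpha\na^{2m+1}E_p*\rho_\infty
\]
in $\mathcal D'(\R^N)$ and locally uniformly in $\{y_1>0\}$.

On each compact subset of $\{y_1<0\}$, $Z_i$ vanishes for large $i$. This fixes all the constants of integration. So $Z_i$ converges to some $Z$ in $\mathcal D'(\R^N)$ and in $C^1_{\rm loc}(\{y_1>0\})$. A distribution vanishing in $\{y_1<0\}$ is determined by its derivatives of order $2m+1$. Therefore $Z$ inherits the symmetries of $\rho_\infty$: it depends only on $y_1$, and it is homogeneous of degree $\nu+2s$.

Thus $Z=c'y_1^{\nu+2s}$ for $y_1>0$. In that half-space $\Delta^{m+1}Z=\alpha\Delta^{m+1}E_p*\rho_\infty<0$, so $c'\ne0$. It follows that $|\na Z_i(e_1)|/Z_i(e_1)$ stays bounded, which contradicts \eqref{contra}.
\end{proof}

\section{The Flux Equation: Proof of Theorems \ref{th1} and \ref{th2}(ii)}\label{sec:flux}

\subsection{Modulated Energy Inequality}

We work in the frame of the actual center of mass $X_\eps$. This is why no factor $1/\eps$ is needed in the last two terms of $\M_\eps$. Taking $\varphi=x_i$ in \eqref{mass} and $\Theta$ constant in \eqref{mom}, we get $X_\eps'=V_\eps$ and $V_\eps'=\lambda(\int u_{ext}\rho_\eps-V_\eps)$. Let
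\[
\bar f_\eps(t,x,v)=f_\eps(t,x+X_\eps,v+V_\eps),\qquad\bar\rho_\eps=\int\bar f_\eps\ud v\in\mathcal P_0,\qquad\mu_\eps=\bar\rho_\eps-\rho_0 .
\]
A change of variables, together with $\iint v\bar f_\eps=0$, shows that $\bar f_\eps$ satisfies \eqref{mass}--\eqref{ener} with $u_{ext}$ replaced by $U_\eps=u_{ext}(t,\cdot+X_\eps)-\int u_{ext}\rho_\eps$. Set $r_\eps(t)=|\int u_{ext}(t,x+X)\ud\mu_\eps|$. Then
\begin{equation}\label{Ueps}
\|U_\eps-U\|_\infty+|V_\eps'-V'|\le C\big(|X_\eps-X|+|V_\eps-V|+r_\eps\big).
\end{equation}
Let $\tilde u$ be given by Proposition~\ref{prop:ext}, and define
\[
K_\eps=\frac12\iint|v-\tilde u|^2\bar f_\eps+\frac{\D[\bar\rho_\eps]}{2\eps},\qquad H_\eps=K_\eps+\frac12|X_\eps-X|^2+\frac12|V_\eps-V|^2 .
\]
Since $u$ is Lipschitz and $u=\tilde u$ on $\Sigma$,
\begin{equation}\label{equiv}
H_\eps\le C(\M_\eps+d_\eps),\qquad\M_\eps\le C(H_\eps+d_\eps),\qquad d_\eps=\int|u-\tilde u|^2\ud\mu_\eps .
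\end{equation}

\begin{proposition}\label{prop:gron}
Let $R_\eps(t)=\int_0^t\iint(v-\tilde u)\cdot\tilde F\,\bar f_\eps$. Then
\[
H_\eps(t)\le H_\eps(0)+C\int_0^t(H_\eps+r_\eps^2)+R_\eps(t).
\]
\end{proposition}

\begin{proof}
From the energy inequality for $\bar f_\eps$, subtract \eqref{mom} with $\Theta=\tilde u$ and add \eqref{mass} with $\varphi=|\tilde u|^2/2$. With $z=v-\tilde u$, this gives
\[
[K_\eps]_0^t\le\int_0^t\!\iint\Big(-\lambda|z|^2-z\cdot(z\cdot\na\tilde u)+\lambda z\cdot(U_\eps-U)\Big)\bar f_\eps+\frac1{2\eps}\int_0^t\Cm[\tilde u;\bar\rho_\eps,\bar\rho_\eps]+R_\eps(t).
\]
Proposition~\ref{prop:transport} bounds the term containing $\Cm$ by $C\int_0^tH_\eps$. The first integral and the variation of $H_\eps-K_\eps$ are controlled by \eqref{Ueps} and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}

The initial energies are bounded, so \eqref{ener} bounds $\mathscr H_\eps$ uniformly on $[0,T]$. Hence $\D[\bar\rho_\eps]=O(\eps)$, and $\bar\rho_\eps(t)\to\rho_0$ narrowly, uniformly in $t$. It follows that $r_\eps\to0$ and $d_\eps\to0$ uniformly.

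Along a subsequence, $\bar f_\eps$ converges narrowly on $[0,T]\times\R^{2N}$ to a measure $\bar f$ whose $(t,x)$-marginal is $\mathrm dt\otimes\rho_0$. Its mean velocity $\mathbb V$ belongs to $L^2(\mathrm dt\otimes\rho_0)$. By \eqref{mass}, $\mathbb V(t)\in\mathcal G^\perp$ for almost every $t$.

Choose the representative of $\tilde F$ given componentwise by the upper limit of its averages on small balls. It is continuous wherever the essential limit exists. So the integrand of $R_\eps$ is continuous $\bar f$-almost everywhere. It is also uniformly integrable, by the bound on the kinetic energy. Thus
\[
R_\eps(t)\to\int_0^t\!\int(\mathbb V-u)\cdot F\ud\rho_0=0,
\]
because $F\in\mathcal G$ and $\mathbb V-u\in\mathcal G^\perp$. The limit does not depend on the subsequence, and the functions $R_\eps$ are uniformly Lipschitz. So $R_\eps\to0$ uniformly. Proposition~\ref{prop:gron}, Gr\"onwall's lemma and \eqref{equiv} give $\sup\M_\eps\to0$. Finally, $\|j_\eps-\rho_\eps\V\|_{L^1}\le(2\M_\eps)^{1/2}$. \qed

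\subsection{Proof of Theorem \ref{th2}(ii)}

Here $\tilde u$ is smooth. With $P$ from \eqref{press}, equation \eqref{mass} and $\na\cdot(\rho_0\tilde u)=0$ give
\[
R_\eps(t)=\int_0^t\!\iint(v-\tilde u)\cdot(\tilde F-\na P)\bar f_\eps+\Big[\int P\ud\mu_\eps\Big]_0^t-\int_0^t\!\int(\pa_tP+\tilde u\cdot\na P)\ud\mu_\eps .
\]
As $\tilde F=\na P$ on $\Sigma$, the first term is at most $\int_0^t\big(H_\eps+\int|\tilde F-\na P|^2\ud\mu_\eps\big)$. Also $r_\eps^2\le Cr_\eps$. Every integral against $\mu_\eps$ above, as well as $r_\eps$ and $d_\eps$, has a smooth bounded integrand. By \eqref{test}, each is at most $C(\eps H_\eps)^{1/2}\le\frac12H_\eps+C\eps$. Hence
\[
H_\eps(t)\le C\Big(H_\eps(0)+\eps+\int_0^tH_\eps\Big),
\]
and we conclude by Gr\"onwall's lemma and \eqref{equiv}. \qed

\section{Failure of the Limit: Proof of Theorem \ref{th3}}\label{sec:fail}

We construct a flat flock whose transverse confinement is weak in one region and strong in another. Particles in the first region can be spread over a thickness much larger than $\sqrt\eps$ at negligible cost. The limit flow would carry them into the second region, where the phase space volume allowed by the energy is too small. The effect is related to the classical influence of transverse oscillations on strongly constrained motion \cite{RU}.

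\medskip\noindent{\bf The kernel and the limit flow.}
Write $x=(x',z)\in\R^2\times\R^{N-2}$. In the notation of Appendix~\ref{sec:ell}, take $a=(1,1,0,\dots,0)$, so that $\varpi(t)=t^{p/2}/(1+t)$. All the $J_i$ are finite because $0<p<2$, and we set $\Lambda_i=J_i$. By \eqref{zeta}, the minimizer for $E_p+\Lambda x\cdot x$ and its potential are
\[
\rho_0=\varrho_0(x')\ud x'\otimes\delta_0(z),\qquad\varrho_0=c(1-|x'|^2)_+^{-p/2},\qquad\zeta_0=\frac{2-p}4\int_0^\infty(Q_t-1)_+\varpi\ud t .
\]
Since $Q_t\le|x'|^2+|z|^2/t$, we have
\begin{equation}\label{flat}
\zeta_0\le C|z|^2\ \text{ if }|x'|\le1,\qquad\zeta_0\le C|z|^{2+p}\ \text{ if }|x'|\le\tfrac34 .
\end{equation}
Let $b\in C_c^\infty$ be even, nonnegative, and positive exactly on the open balls $B(\pm\frac32e_1,\frac14)$. Set $w_0=|z|^2b$. As $|\widehat{w_0}|\le C|\xi|^{-2s}$, (A1)--(A3) hold for small $\eta$, and so does the pointwise Fourier condition of \cite{GM}. For the perturbed kernel,
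\[
\zeta=\zeta_0+\eta|z|^2\,(b*\rho_0).
\]
This is nonnegative and vanishes on $\Sigma$, so $\rho_0$ is still the minimizer. Consider the planar sets
\[
A=\{|x'|<\tfrac34,\ |x'\pm\tfrac32e_1|>\tfrac54\},\qquad B=\{|x'-\tfrac32e_1|<\tfrac54\}.
\]
The function $b*\rho_0$ vanishes on $A\times\R^{N-2}$ and is positive on $B\times\{0\}$.

Let $X=V=0$ and $u=e^{-\lambda t}\chi(x)(-x_2,x_1,0)$, where $\chi\in C_c^\infty$ is radial and equals $1$ on $B_2$. On $\Sigma$ we have $F=\na(e^{-2\lambda t}|x'|^2/2)$, so $u$ is a global smooth strong solution.

\medskip\noindent{\bf The initial data.}
Let $\psi_h$ be the uniform probability density on the ball of radius $h$ in $\R^{N-2}$, and put
\[
\rho^h=\varrho_0(x')\big(\one_A(x')\psi_h(z)+\one_{A^c}(x')\psi_\eps(z)\big)\in\mathcal P_0 .
\]
By \eqref{flat}, $\int\zeta\rho^h\le C(h^{2+p}+\eps^2)$. For $0\le g\le\varrho_0$,
\[
h^{-2}\E_{E_p}[g\otimes(\psi_h-\delta_0)]=c\int|\widehat g(\xi')|^2\,\frac{|\widehat\psi_1(h\xi'')-1|^2}{h^2}\,\frac{\mathrm d\xi}{|\xi|^{N+p}} .
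\]
As $h\to0$, the integrand tends to $0$, because $\psi_1$ is even. It is dominated by $C|\widehat g(\xi')|^2|\xi|^{2-N-p}$, whose integral is
\[
C\int|\widehat g|^2|\xi'|^{-p}\ud\xi'=C\iint|x'-y'|^{p-2}g(x')g(y')\ud x'\ud y' .
\]
This is finite, since $\rho_0(B(x,r))\le Cr^{2-p/2}$. Moreover $\E\le C\E_{E_p}$ on differences of elements of $\mathcal P_0$. The identity in \eqref{coer} now gives
\[
\D[\rho^h]\le o(h^2)+C\eps^2,
\]
where the first term does not depend on $\eps$. We can therefore choose $h=h_\eps\to0$ with $h/\sqrt\eps\to\infty$ and $\D[\rho^h]=o(\eps)$. Next we choose $\sigma=\sigma_\eps\to0$ so slowly that
\begin{equation}\label{volume}
(\sqrt\eps/h)^{N-2}\sigma^{-N}\to0 .
\end{equation}
Let $f^0_\eps=\rho^h(x)|B_\sigma|^{-1}\one_{\{|v-u(0,x)|<\sigma\}}$. Let $f_\eps(0)$ be its convolution with an even nonnegative mollifier. Since $W$ is continuous, we can take the mollification scale tending to $0$ so fast that $\M_\eps(0)\to0$. By symmetry, $X_\eps(0)=V_\eps(0)=0$.

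These data give global classical solutions. Indeed, $\na^2W\in L^1_{\rm loc}$, so a bounded compactly supported density generates a $C^1$ force. The usual iteration along characteristics (see \cite{Gl} for the more singular Coulomb case) gives a solution for as long as its support stays bounded. The energy and $L^\infty$ bounds control $\rho_\eps$ in $L^{(N+2)/N}$, and $\na W\in L^{(N+2)/2}_{\rm loc}$. So the force is at most $C_{\eps,T}(1+|x|)$ on $[0,T]$, and the support does stay bounded. We have $X_\eps=V_\eps=0$ at all times, and $\rho_\eps(t)\to\rho_0$ by \eqref{ener} and \eqref{test}.

\medskip\noindent{\bf Weak convergence would be strong.}
Suppose that $j_\eps\to\rho_0u$ in $\mathcal D'((0,T)\times\R^N)$ along a subsequence. Let $\theta(t)=\frac12+\lambda(T-t)$. Integrating \eqref{ener} over $[0,T]$ gives
\[
\int_0^T\theta\iint|v|^2f_\eps\le T\mathscr H_\eps(0)\longrightarrow\frac T2\int|u(0)|^2\ud\rho_0=\int_0^T\theta\int|u|^2\ud\rho_0 .
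\]
We expand $|v-u|^2$ and use the convergence of $\rho_\eps$ and $j_\eps$, which are bounded in $L^\infty(0,T;L^1)$. This yields
\begin{equation}\label{strong}
\int_0^T\!\iint|v-u|^2f_\eps\to0 .
\end{equation}

\noindent{\bf The volume obstruction.}
Let $\phi_t$ be the flow of $u$. Along the circle $|x'|=\frac12$, it carries points directly from $A$ into $B$. So there are $t_0\in(0,T)$ and a closed disc $A_0\subset A$ with $\phi_{t_0}(A_0\times\{0\})\subset B\times\{0\}$. In a bounded neighborhood $\mathcal N$ of this image, $\zeta\ge c|z|^2$.

Let $f^\sharp_\eps$ solve the linear Vlasov equation with the force field of $f_\eps$, starting from the mollification of $\one_{A_0}(x')f^0_\eps$. Then $0\le f^\sharp_\eps\le f_\eps$, and $f_\eps^\sharp$ has the fixed mass $m_0=\int_{A_0}\varrho_0>0$. The phase space velocity has divergence $-\lambda N$, so Liouville's theorem gives
\begin{equation}\label{liou}
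\|f^\sharp_\eps(t_0)\|_\infty\le Ch^{2-N}\sigma^{-N}.
\end{equation}
Along each characteristic $(x(t),v(t))$, Gr\"onwall's lemma gives
\[
|x(t_0)-\phi_{t_0}(x(0))|\le C\int_0^{t_0}|v(t)-u(t,x(t))|\ud t .
\]
By \eqref{strong}, the mass of $f^\sharp_\eps(t_0)$ outside $\{x\in\mathcal N\}$ tends to $0$.

The energy bound and \eqref{coer} give $\iint(|v|^2+\zeta/\eps)f_\eps(t_0)\le C$. So the part of $\{x\in\mathcal N\}$ where $|v|>M$ or $|z|>M\sqrt\eps$ carries mass at most $C/M^2$. The remaining part has volume at most $C_M\eps^{(N-2)/2}$. By \eqref{liou},
\[
m_0\le o(1)+C/M^2+C_M(\sqrt\eps/h)^{N-2}\sigma^{-N}.
\]
Let $\eps\to0$, using \eqref{volume}, and then let $M\to\infty$. We get $m_0=0$, a contradiction. \qed

\medskip
For $\eta=0$ the same data are well prepared and $u\cdot\na\zeta_0=0$, so the limit holds by Theorem~\ref{th1}(d). The failure is thus caused by the perturbation.

\appendix
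\section{Riesz Potentials and Ellipsoids}\label{sec:ell}

The formula below is of the type found by Dirichlet for the potentials of ellipsoids. For ellipsoidal minimizers see \cite{BCGM,CS,F+} and \cite[Appendix~A]{GM}. We give proofs because we need the potential outside the support, in every dimension and for flat ellipsoids too.

\subsection{The Minimizer and Its Potential}

Let $a\in[0,\infty)^N$. After relabeling, its nonzero entries are $a_1,\dots,a_k$. For $t>0$, set
\[
Q_t(x)=\sum_{i=1}^N\frac{x_i^2}{a_i^2+t},\qquad\varpi(t)=t^{p/2-1}\prod_{i=1}^N\Big(1+\frac{a_i^2}t\Big)^{-1/2},\qquad J_i=\frac{2-p}4\int_0^\infty\frac{\varpi(t)\ud t}{a_i^2+t}.
\]
Assume $k\ge1$ and $0<p+k\le4$, and let $\nu=1-(p+k)/2$. Let $Y\in\R^k$ be a random vector with density $c(1-|y|^2)_+^\nu$ if $\nu>-1$, and uniform on the unit sphere if $\nu=-1$. Denote by $\rho_a$ the law of $(a_1Y_1,\dots,a_kY_k,0)\in\R^N$.

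\begin{lemma}\label{lem:dirichlet}
The function $\Psi=E_p*\rho_a-E_p*\rho_a(0)$ is given by
\[
\Psi(x)=-\frac{2-p}4\int_0^\infty\min(Q_t(x),1)\,\varpi(t)\ud t .
\]
\end{lemma}

\begin{proof}
Both sides are continuous. For the left side, this follows from $\rho_a(B(x,r))\le Cr^{k+\min(\nu,0)}$, where the exponent exceeds $-p$. Let $\theta$ be independent of $Y$, with density $\theta^{1-p/2}e^{-\theta}/\Gamma(2-p/2)$. Then $\sqrt\theta\,Y$ has density $\pi^{-k/2}e^{-|y|^2}$. Computing the potential of the corresponding Gaussian measure by \eqref{gauss}, we get
\[
\frac1{\Gamma(2-p/2)}\int_0^\infty e^{-\theta}\theta\,\Psi(x/\sqrt\theta)\ud\theta=\frac1{2\Gamma(1-p/2)}\int_0^\infty\big(e^{-Q_t(x)}-1\big)\varpi(t)\ud t .
\]
Since $1-e^{-Q}=\int_0^\infty e^{-\theta}\theta\min(Q/\theta,1)\ud\theta$, the claimed expression for $\Psi$ satisfies the same identity. Replace $x$ by $\sqrt\tau x$ and $\theta$ by $\tau\theta$. The injectivity of the Laplace transform in $\tau$ gives the result.
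\end{proof}

Let $W=\alpha E_p+\beta\Lambda x\cdot x$, and suppose that
\begin{equation}\label{KKT}
\alpha J_i=\beta\Lambda_i\quad(i\le k),\qquad\alpha J_i\le\beta\Lambda_i\quad(i>k).
\end{equation}
We write $\min(Q,1)=Q-(Q-1)_+$. Up to a constant, $W*\rho_a$ then equals
\begin{equation}\label{zeta}
\zeta=\alpha\frac{2-p}4Z+\sum_{i>k}(\beta\Lambda_i-\alpha J_i)x_i^2,\qquad Z=\int_0^\infty(Q_t-1)_+\varpi\ud t .
\end{equation}
This is nonnegative and vanishes on the support of $\rho_a$, so $\rho_0=\rho_a$.

\begin{proposition}\label{prop:ell}
If $p\le4-N$, then for every $\Lambda$ there is $a$ satisfying \eqref{KKT}, with $k\ge1$ and $0<p+k\le4$. If $k<N$, then $p>3-N$.
\end{proposition}

\begin{proof}
For $b\in[0,\infty)^N$, let
\[
G(b)=\frac{2-p}2\int_0^\infty\Big(\prod_i(1+b_i/t)^{-1/2}-\one_{t>1}\Big)t^{p/2-1}\ud t\in(-\infty,\infty].
\]
This function is lower semicontinuous, it is finite when all $b_i>0$, and $G(b)\ge-o(|b|)$ at infinity. So $\alpha G+\beta\sum\Lambda_ib_i$ has a minimum point $b=(a_i^2)$. Finiteness of $G(b)$ means $p+k>0$. We have $\pa_iG=-J_i$; when $b_i=0$ this holds for the right derivative, by monotone convergence. The first order conditions are therefore \eqref{KKT}. If $k<N$, then $J_N<\infty$ forces $p+k>2$, so that $k\ge1$ and $p>3-N$. Finally, $p+k\le p+N\le4$.
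\end{proof}

\subsection{Proof of Proposition \ref{prop:ext} in Case (c)}\label{sec:ellext}

Write $x=(x',z)\in\R^k\times\R^{N-k}$, and let $\pi$ be the projection onto $\R^k\times\{0\}$. Set $\tilde u(t,x)=\chi(z)\,\pi u(t,\pi x)$, where $\chi\in C_c^\infty$ equals $1$ near $0$. If $k=N$, this means $\tilde u=u$. The field $\tilde u$ is as regular as $u$. The flow of $u(t)$ preserves $\Sigma$, so $\tilde u=u$ on $\Sigma$.

If $k<N$, then $n\ge2$. So $\na u$ is continuous, and $\tilde u\cdot\na\tilde u=u\cdot\na u$ on $\Sigma$. An essential limit of $F$ at a point is then equivalent to a limit, at that point, of the time difference quotients of $u$. At points of $[0,T]\times\Sigma$, the field $\tilde u$ inherits this limit. This gives the condition on $\tilde F$.

It remains to prove \eqref{T}. By \eqref{zeta}, we need $|\tilde u\cdot\na Z|\le CZ$ on a bounded set. On the convex hull of $\Sigma$ we have $Z=0$, so let $x$ lie outside it. There is a unique $\tau\in(0,|x|^2]$ with $Q_\tau(x)=1$, and $\na Z=\int_0^\tau\na Q_t\,\varpi\ud t$.

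Put $Q_t'=\sum_{i\le k}x_i^2/(a_i^2+t)$ for $t\ge0$. Since the flow preserves $\Sigma$, the function $\tilde u\cdot\na Q_0'$ vanishes on $\{Q_0'=1\}$. Using $Q'_\tau+|z|^2/\tau=1$, we get for $t\le\tau$
\[
|\tilde u\cdot\na Q_t|\le C(|Q_0'-1|+t)\le C(\tau+|z|^2/\tau).
\]
For $t\le\tau/2$, the same identity and the boundedness of $\tau$ give
\[
Q_t-1\ge Q_{\tau/2}-Q_\tau\ge c\,\tau Q'_\tau+|z|^2/\tau\ge c(\tau+|z|^2/\tau).
\]
Finally, $\varpi(2t)\le C\varpi(t)$, so $\int_0^\tau\varpi\le C\int_0^{\tau/2}\varpi$. Therefore
\[
|\tilde u\cdot\na Z|\le C(\tau+|z|^2/\tau)\int_0^{\tau/2}\varpi\ud t\le CZ .
\]
This completes the proof. \qed

\end{document}
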